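# A Near-Linear Upper Bound for the Size of Quantum Formulas Computing Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved in 1993 that majority has no quantum formulas of linear size. We show that it has bounded-error quantum formulas of size $O(n\log n)$, and that every bounded-error quantum circuit of constant treewidth computing it has size $\Omega(n\log n/\log\log n)$. We also compute majority without error using a single work qubit and $n(\log n)^{O(1)}$ gates, improving the $O(n^2)$ bound of Maslov et al. [Nature Physics, 2021]. For the exact-half function we obtain tight bounds at every constant treewidth: $\Theta(n\log n)$ without error and $\Theta(n\log n/\log\log n)$ with bounded error. Finally, we answer three questions of de Oliveira Oliveira about circuits with unbounded error.

**Keywords:** Quantum Formulas, Majority, Treewidth, Quantum Signal Processing

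## 1 Introduction

Majority is a standard test case for restricted models of computation. It requires size $\Omega(n\log n)$ for Boolean formulas over the full binary basis [11], and length $\Omega(n\log n)$ for branching programs of constant width [2, 4]. When Yao introduced quantum formulas, he proved that they cannot compute majority in linear size [25]. This left open whether their size is close to linear or exceeds it by a polynomial factor. To our knowledge, the smallest previous quantum formulas for majority over two- or three-qubit gates have size $O(n^2)$. They come from the one-qubit programs of Maslov, Kim, Bravyi, Yoder and Sheldon [19].

Stronger lower bounds are known for functions with many subfunctions. Roychowdhury and Vatan [22] adapted Nečiporuk's method [21] to quantum formulas and obtained a near-quadratic bound for element distinctness. De Oliveira Oliveira [9] extended this to quantum circuits of constant treewidth, even with unbounded error. These arguments give no superlinear bound for symmetric functions.

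In this work we determine the quantum formula size of majority up to a factor $O(\log\log n)$, and the answer is the same for every constant treewidth (Theorem 7.1). Let $\mathrm{MAJ}_n(x)=1$ if and only if $|x|\ge\lceil n/2\rceil$, and let $\mathrm{EX}_n(x)=1$ if and only if $|x|=\lceil n/2\rceil$. In the table, the upper bounds are achieved by formulas and the lower bounds hold for all circuits of constant treewidth.

| | bounded error | no error |
|---|---|---|
| $\mathrm{MAJ}_n$, upper bound | $O(n\log n)$ | $n(\log n)^{O(1)}$, one work qubit |
| $\mathrm{MAJ}_n$, lower bound | $\Omega(n\log n/\log\log n)$ | $\Omega(n\log n)$ |
| $\mathrm{EX}_n$ | $\Theta(n\log n/\log\log n)$ | $\Theta(n\log n)$ |

The one-qubit construction composes: a single qubit evaluates any constant-depth formula of threshold gates, without error, with polylogarithmic overhead (Theorem 4.5). The last row implies that bounded-error quantum formulas for $\mathrm{EX}_n$ are asymptotically smaller than deterministic circuits of any constant treewidth and bounded degree.

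We then take up the four questions that close [9], under the unbounded-error convention of that paper.

- Can treewidth $t$ be polynomially simulated by treewidth $t-1$, and even by quantum formulas? Both answers are yes (Theorem 8.2).
- Can read-once quantum circuits be simulated by read-once classical circuits of the same treewidth? No (Theorem 8.4).
- Can quantum formulas be polynomially simulated by Boolean formulas? We do not settle this. For rational amplitudes we show that it is equivalent to the classical question whether $\mathsf{PNC}^1=\mathsf{NC}^1$ (Corollary 8.3).

## 2 Proof Techniques

By reading each variable once, a formula can rotate a qubit through the angle $\theta|x|$, for any real $\theta$. We call this a *pass*. Such rotations are familiar from quantum automata [3] and from circuits with fan-out [13]. The construction in [19] uses $\Theta(n)$ passes with a single value of $\theta$. Phase estimation [15] needs far fewer passes, but its outcomes are normally processed in a register of growing size, and a formula has no such register.

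For bounded error we avoid estimating $|x|$. We look for the coarsest scale at which $|x|$ visibly differs from the threshold, and test the sign of the difference at that scale. The probabilities of false alarms at coarser scales decay geometrically, so a constant number of passes per scale suffices. Each outcome is used once.

For exact computation we use quantum signal processing [17, 12, 20] only to count modulo small primes, a use also made of it by Daniel and Miyake [8]. We combine the residues by Chinese remaindering, as Sinha and Thathachar [23] did for branching programs of growing width. The combining circuit has depth $O(\log\log n)$. Barrington's commutator construction [5], which works on one qubit [1, 7], therefore costs only a polylogarithmic factor.

For the lower bounds we extend the argument of Alon and Maass [2] from sequences to trees. If each variable occurs at most $k$ times, then $O(k)$ cuts of a carving decomposition separate two sets of $n/2^{O(k)}$ variables. We analyse the resulting parts as tensor networks, following [18, 9].

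## 3 Preliminaries

We use the circuit model of [9]. A *quantum circuit* $C$ is a directed acyclic graph whose edges carry qubits. Input vertices are labeled by variables or by $|0\rangle,|1\rangle$, and a variable may label many of them. Internal vertices are unitary gates on at most $r$ qubits. Each output vertex carries a one-qubit operator $0\le M\le I$. The acceptance probability $\Pr(C(x))$ is the expectation of the tensor product of these operators.

The *size* of $C$ is its number of vertices, which for connected circuits is within a factor $O(r)$ of the number of gates. The *treewidth* of $C$ is that of its underlying undirected graph.

The circuit computes $f$ *exactly* if $\Pr(C(x))=f(x)$ for all $x$. It computes $f$ with *bounded error* if $|\Pr(C(x))-f(x)|\le1/3$, and with *unbounded error* if this difference is less than $1/2$.

In a *quantum formula*, each gate passes one qubit to its parent and discards the others ($M=I$). The qubit leaving the root is measured in the standard basis. The underlying graph is a tree.

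The qubits entering a gate of a formula are in a product state. If the gate permutes basis states, the diagonal of its output depends only on the diagonals of its inputs. We may therefore treat outputs of subformulas as independent random bits and combine them by NOT, AND, OR, XOR, three-bit majority, and selection ("if $a$ then $b$ else $c$"). Each of these is one output of a permutation of at most three bits, possibly with a constant input.

**Tensors.** Index each edge by the four matrix units $|a\rangle\langle b|$. Fix the inputs, let $U$ be a set of vertices, and let $\partial U$ be the set of edges with exactly one end in $U$. Then $U$ is an acyclic circuit with open wires $\partial U$, and it implements a completely positive, trace non-increasing map. Let $T_U$ be the matrix of this map in the basis of matrix units, viewed as a tensor with $4^{|\partial U|}$ entries.

The tensor of a disjoint union is obtained by contracting along shared edges [18]. In particular,
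$$\Pr(C(x))=\sum_\sigma T_U(\sigma)\,T_{\overline U}(\sigma).\tag{1}$$

**Observation 3.1.** *Every entry of $T_U$ has modulus at most $1$.*

*Proof.* An entry has the form $\sum_i\langle c|K_i|a\rangle\overline{\langle d|K_i|b\rangle}$, where $\sum_iK_i^\dagger K_i\le I$. Apply Cauchy–Schwarz. ∎

**Carving decompositions.** A *carving decomposition of width $w$* is a tree $\mathcal T$ of maximum degree three whose leaves are the vertices of $C$, such that each edge of $\mathcal T$ splits these vertices into two sets joined by at most $w$ edges of $C$. A graph of treewidth $t$ and maximum degree $\Delta$ has such a decomposition of width $O(\Delta t)$. This is due to Robertson and Seymour; see [9, Section 4]. For our circuits, $w=O(rt)$.

**Observation 3.2.** *If a tree of maximum degree three has $m\ge2$ marked leaves, then some edge has at least $m/3$ of them on each side.*

*Proof.* Otherwise, orient each edge towards the side with more than $2m/3$ marks, and take a sink. Each branch at the sink has fewer than $m/3$ marks. The total is less than $m$ if the sink is unmarked, and less than $1+m/3\le m$ if it is a marked leaf. Both are impossible. ∎

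**Lemma 3.3.** *After $d$ edges have been deleted from $\mathcal T$, one can delete at most $2d$ more so that each component is incident with at most three deleted edges.*

*Proof.* Suppose a component is incident with $m\ge4$ deleted edges. Attach these edges to it as marked leaves. By Observation 3.2, some edge of the component has $m_1,m_2\ge2$ marks on its two sides. Deleting it yields components incident with $m_1+1$ and $m_2+1$ deleted edges. The sum of $\max(m-3,0)$ over all components thus drops by one. Initially this sum is at most $2d$. ∎

The set $U$ of circuit vertices lying in any resulting component satisfies $|\partial U|\le3w$.

## 4 Exact Computation with One Qubit

A *one-qubit program* of length $L$ is a sequence of $L$ instructions $(i,G_0,G_1)$ with $G_0,G_1\in SU(2)$. Its value on $x$ is the product of the selected matrices $G_{x_i}$. Each instruction is a two-qubit gate controlled by a fresh input vertex, so a program is a quantum formula of size $O(L)$. Programs can be inverted, and multiplied by constant matrices, without changing their length.

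**Definition 4.1.** Let $\lambda(f)$ be the least $L\ge1$ such that, for every $g\in SU(2)$, some program of length at most $L$ has value $g^{f(x)}$ for all $x$.

Put
$$D(\beta)=\begin{pmatrix}e^{i\beta}&0\\0&e^{-i\beta}\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Applying $J^{f(x)}$ to $|0\rangle$ and measuring computes $f$ exactly. Every element of $SU(2)$ is conjugate to some $D(2\beta)$, so in Definition 4.1 it suffices to consider $g=D(2\beta)$.

**Lemma 4.2.** *We have $\lambda(x_i)=1$, $\lambda(\neg f)=\lambda(f)$, and $\lambda(f\wedge h)\le2\lambda(f)+2\lambda(h)$.*

*Proof.* The first claim is immediate, and the second follows from $g^{1-f}=g\,(g^{-1})^f$. For the third, the identity $JD(-\beta)J^{-1}=D(\beta)$ gives
$$D(\beta)^fJ^hD(\beta)^{-f}J^{-h}=D(2\beta)^{fh}.\qquad∎$$

The next proposition is a special case of quantum signal processing [12, 20]. Appendix A contains a proof.

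**Proposition 4.3.** *For each integer $p\ge2$ there are $U_0,\dots,U_{p-1}\in SU(2)$ such that*
$$W(\varphi)=U_{p-1}D(\varphi)U_{p-2}\cdots D(\varphi)U_0$$
*has the following property. For every integer $s$, the matrix $W(\pi s/p)$ is diagonal if $p$ divides $s$, and antidiagonal otherwise.*

We write $[\cdot]$ for the truth value of a statement.

**Lemma 4.4.** *Let $f_1,\dots,f_m$ be Boolean functions, where $m\ge2$. Put $s=\sum_if_i$ and $L=\sum_i\lambda(f_i)$.*

1. *For all integers $a$ and $p\ge2$, we have $\lambda([s\equiv a\bmod p])\le2(p-1)L$.*
2. *For $0\le\tau\le m$, we have $\lambda([s\ge\tau])\le(\log_2 2m)^{O(1)}L$.*

*Proof.* (1) Let $\varphi=\pi(s-a)/p$. Since
$$D(\varphi)=D(-\pi a/p)\prod_iD(\pi/p)^{f_i},$$
the matrix $D(\varphi)$ has a program of length at most $L$. Hence $W=W(\varphi)$ has one of length at most $(p-1)L$.

The matrix $WD(\beta)W^{-1}$ equals $D(\beta)$ when $W$ is diagonal, and $D(-\beta)$ when $W$ is antidiagonal. Therefore
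$$D(\beta)\,W\,D(\beta)\,W^{-1}=D(2\beta)^{[s\equiv a\bmod p]}.$$

(2) Let $\ell=\lceil\log_2(m+1)\rceil$, let $p_1,\dots,p_\ell$ be the first $\ell$ primes, and let $M$ be their product. Then $M>m$ and $p_\ell=O(\ell^2)$.

For $0\le a<p_j$, let $b_{j,a}=[s\equiv a\bmod p_j]$. Let $e_{j,a}\in[0,M)$ be the integer congruent to $a$ modulo $p_j$ and to $0$ modulo the other primes. The integer
$$Z=\sum_{j,a}e_{j,a}\,b_{j,a}$$
lies in $[0,\ell M)$ and is congruent to $s$ modulo $M$. Thus $s\ge\tau$ if and only if
$$qM+\tau\le Z<(q+1)M\quad\text{for some integer }0\le q<\ell .$$

As a function of the bits $b_{j,a}$, this condition consists of adding $\ell^{O(1)}$ numbers of $\ell^{O(1)}$ bits and making $2\ell$ comparisons. By carry-save addition [24], it has a formula of depth $O(\log\ell)$ over binary AND and NOT. Lemma 4.2 and part (1) give
$$\lambda([s\ge\tau])\le4^{O(\log\ell)}\cdot2p_\ell L=\ell^{O(1)}L.\qquad∎$$

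A *threshold formula* uses NOT gates and gates $[\sum_iy_i\ge\tau]$ of unbounded fan-in.

**Theorem 4.5.** *A threshold formula of depth $d$ with $S\ge2$ leaves is computed exactly by a one-qubit program of length $S(\log_2 2S)^{O(d)}$.*

*Proof.* Every gate has fan-in at most $S$. Apply Lemmas 4.2 and 4.4(2) from the leaves to the root. ∎

## 5 Formulas with Logarithmically Many Passes

Let $\varphi=\theta|x|+\delta$ for real constants $\theta,\delta$. A pass of $n$ controlled rotations prepares $\cos\varphi\,|0\rangle+\sin\varphi\,|1\rangle$. It is a formula of size $O(n)$ whose output bit, denoted $B(\varphi)$, equals $1$ with probability $\sin^2\varphi$. Each occurrence of $B$ below stands for a separate pass.

**Theorem 5.1.** *For $1\le\tau\le n$, the function $[|x|\ge\tau]$ has a bounded-error quantum formula of size $O(n\log n)$ over three-qubit gates.*

*Proof.* Put $\Delta=|x|-\tau+1/2$. We must find the sign of $\Delta$, and we know that $1/2\le|\Delta|\le n$. For $0\le j\le m=\lceil\log_2n\rceil$, let $\varphi_j=\Delta/2^j$ and define two bits.

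- The *alarm* $A_j$ is the OR of twelve copies of $B(\varphi_j)$.
- The *guess* $G_j$ is the output of a tree of three-bit majority gates, of constant depth, whose leaves are copies of $B(\pi/4+\varphi_j)$.

The formula outputs $G_j$ for the largest $j$ with $A_j=1$. Explicitly, let $Y_{-1}=0$, let $Y_j=G_j$ if $A_j=1$ and $Y_j=Y_{j-1}$ otherwise, and output $Y_m$. Every bit is used once, so this is a formula with $O(\log n)$ passes.

We first fix the depth of the guesses. The bit $B(\pi/4+\varphi)$ equals $1$ with probability $(1+\sin2\varphi)/2$. If $1/32\le|\varphi|\le1$, it therefore equals $[\varphi>0]$ with probability at least $1/2+1/34$. One level of majority gates maps a success probability $p$ to $3p^2-2p^3$. A constant number of levels raises it to $0.99$.

Now fix $x$, and let $j^*$ be the least $j$ with $|\varphi_j|\le1$. Then $|\varphi_{j^*}|\ge1/2$. The output is correct unless one of three events occurs.

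1. The alarm $A_{j^*}$ is $0$. This has probability at most $\cos^{24}(1/2)<0.05$.
2. Some alarm $A_j$ with $j\ge j^*+5$ is $1$. Since $\sin^2\varphi\le\varphi^2$, this has probability at most $12\sum_{i\ge5}4^{-i}=1/64$.
3. Some guess $G_j$ with $j^*\le j\le j^*+4$ is wrong. For these $j$ we have $1/32\le|\varphi_j|\le1$, so this has probability at most $0.05$.

The total error is less than $1/3$. ∎

The first construction in the next theorem uses the angles of Høyer and Špalek [13]. The second uses random angles, as in [3]. It saves a factor $\log\log n$ because only the *sum* of the detection probabilities needs to be constant.

**Theorem 5.2.** *For $0\le\tau\le n$, the function $[|x|=\tau]$ has an exact quantum formula of size $O(n\log n)$ and a bounded-error quantum formula of size $O(n\log n/\log\log n)$, both over three-qubit gates.*

*Proof.* Put $\Delta=|x|-\tau$. Given angles $\theta_1,\dots,\theta_q$, accept if all the bits $B(\theta_j\Delta)$ are $0$. The acceptance probability is $\prod_j\cos^2(\theta_j\Delta)$, which is $1$ when $\Delta=0$.

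For the exact formula, take $\theta_j=\pi/2^j$ and $q=\lfloor\log_2n\rfloor+1$. If $\Delta\ne0$ and $2^{j-1}$ is the largest power of two dividing it, then the $j$-th factor vanishes.

For bounded error, let $q\ge4$ and choose the $\theta_j$ independently and uniformly from $[0,\pi)$. Fix an integer $\Delta\neq0$. Then $\theta_j\Delta$ is uniform modulo $\pi$, so
$$\Pr[\sin^2(\theta_j\Delta)<4/q]\le2/\sqrt q.$$
If $\sum_j\sin^2(\theta_j\Delta)<2$, then more than $q/2$ of the terms are below $4/q$. This has probability at most
$$2^q(2/\sqrt q)^{q/2}=(64/q)^{q/4},$$
which is less than $1/n$ for some $q=O(\log n/\log\log n)$.

By the union bound, some fixed choice of angles makes the sum at least $2$ for all $1\le|\Delta|\le n$. The acceptance probability is then at most $e^{-2}<1/3$. ∎

## 6 Separating Variables in Circuits of Small Treewidth

**Lemma 6.1.** *Let $A_0,B_0$ be disjoint sets of variables, each of size at least $36^kN$, where $N\ge2$. Suppose that each of these variables labels between $1$ and $k$ leaves of $\mathcal T$. Then there are subsets $A\subseteq A_0$ and $B\subseteq B_0$ of size $N$, and at most $2k-1$ edges of $\mathcal T$, whose deletion leaves no component containing both an $A$-leaf and a $B$-leaf.*

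*Proof.* Start with $A=A_0$ and $B=B_0$. We delete edges one at a time and shrink $A$ and $B$. The invariant is that all variables of $A$ occur in the same set $\mathcal A$ of components, and all variables of $B$ occur in the same set $\mathcal B$.

Suppose that a component $K$ belongs to $\mathcal A\cap\mathcal B$. For each variable in $A\cup B$, choose one of its leaves in $K$. By Observation 3.2, some edge of $K$ has at least a third of the chosen $A$-leaves on each side. Delete it, and name the sides $K_1,K_2$ so that $K_2$ contains at least half of the chosen $B$-leaves.

Keep the variables of $A$ whose chosen leaf lies in $K_1$. Divide them according to whether they also occur in $K_2$, and keep the larger class. Treat $B$ in the same way, with $K_1$ and $K_2$ exchanged. This restores the invariant and shrinks each set by a factor of at most $6$.

In $\mathcal A\cup\mathcal B$, the component $K$ has been replaced by both $K_1$ and $K_2$, and nothing else has changed. The size of $\mathcal A\cup\mathcal B$ starts at $1$ and cannot exceed $2k$. Hence the process stops after at most $2k-1$ steps, and $|A|,|B|\ge N$ throughout. Discard any surplus variables. ∎

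For a symmetric function $f$, let $f_s$ denote its value on inputs of weight $s$.

**Theorem 6.2 (Main Technical Theorem).** *Let $f$ be a nonconstant symmetric function of $n$ variables, computed by a circuit $C$ of size at most $kn/2$ with a carving decomposition of width $w$. Suppose that $N=\lfloor n/(8\cdot36^k)\rfloor\ge2$. For $0\le c\le n-2N$, let*
$$H=(f_{c+a+b})_{0\le a,b\le N}.$$

1. *If $C$ is exact, then $H$ has rank at most $16^{kw}$.*
2. *If $C$ has bounded error, then $H$ has at most $(2k)^{2^{O(w)}k}$ distinct rows.*

*Proof.* Every variable occurs in $C$, and at least $n/2$ variables occur at most $k$ times. Choose among these two disjoint sets of size at least $n/8$, and apply Lemma 6.1. Fix the variables outside $A\cup B$ so that exactly $c$ of them are $1$. For each $a$ choose an assignment of weight $a$ to $A$, and for each $b$ one of weight $b$ to $B$. Let $P(a,b)$ be the resulting acceptance probability.

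(1) Let $U$ consist of the vertices in components that contain an $A$-leaf. Every edge of $\partial U$ crosses a deleted tree edge, so $|\partial U|\le2kw$. The tensor $T_U$ depends only on $a$, and $T_{\overline U}$ depends only on $b$. By Equation (1), the matrix $H=P$ has rank at most $4^{2kw}$.

(2) Refine the components by Lemma 3.3. There are now at most $6k$ parts, each with at most $3w$ boundary edges. The tensor of a part containing an $A$-leaf depends only on $a$.

Let $\delta=1/(20k\cdot4^{3w})$, and partition the unit disc into $O(\delta^{-2})$ cells of diameter at most $\delta$. The *signature* of $a$ lists the cell of every entry of the tensor of every part containing an $A$-leaf. The number of signatures is at most
$$O(\delta^{-2})^{6k\cdot4^{3w}}=(2k)^{2^{O(w)}k}.$$

Suppose that $a$ and $a'$ have the same signature. Change the input labels from the first assignment to the second, one part at a time. Each intermediate object is a quantum circuit with constant inputs, so Observation 3.1 applies to the complement of the part being changed. By Equation (1), each change moves the acceptance probability by at most $4^{3w}\delta$. Hence, for every $b$,
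$$|P(a,b)-P(a',b)|\le6k\cdot4^{3w}\delta<1/3 .$$
Inputs with different values of $f$ have acceptance probabilities at least $1/3$ apart. Rows $a$ and $a'$ of $H$ are therefore equal. ∎

## 7 The Size of Quantum Formulas for Majority

**Theorem 7.1 (Main Theorem).**

1. *$\mathrm{MAJ}_n$ has bounded-error quantum formulas of size $O(n\log n)$ over three-qubit gates.*
2. *$\mathrm{MAJ}_n$ is computed exactly by a one-qubit program of length $n(\log n)^{O(1)}$.*
3. *Let $C$ be a circuit of treewidth $t$ over $r$-qubit gates that computes $\mathrm{MAJ}_n$ or $\mathrm{EX}_n$. Its size is*
$$\Omega\!\left(\frac{n\log n}{2^{O(rt)}\log\log n}\right)\ \text{with bounded error},\qquad\Omega\!\left(\frac{n\log n}{rt}\right)\ \text{if it is exact.}$$

*Proof.* Parts (1) and (2) follow from Theorems 5.1 and 4.5.

For (3), let $S\ge n$ be the size of $C$, and put $k=\lceil2S/n\rceil\le3S/n$. If the number $N$ of Theorem 6.2 is less than $2$, then $k=\Omega(\log n)$ and we are done.

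Otherwise, take $c=\lceil n/2\rceil-N$. For both functions, $H(a,b)=0$ when $a+b<N$, and $H(a,b)=1$ when $a+b=N$. So $H$ has rank $N+1>n/(8\cdot36^k)$, and its rows are distinct.

With $w=O(rt)$, Theorem 6.2 gives $\log n=O(krt)$ in the exact case, and $\log n\le2^{O(rt)}k\log(2k)$ in the bounded-error case. Solving for $k$ proves the claim. ∎

Together with Theorem 5.2, this gives tight bounds for $\mathrm{EX}_n$.

**Corollary 7.2.** *Fix $t\ge1$ and $r\ge3$. The least size of a circuit of treewidth at most $t$ over $r$-qubit gates computing $\mathrm{EX}_n$ is $\Theta(n\log n)$ for exact computation, and $\Theta(n\log n/\log\log n)$ for bounded error.*

A Boolean circuit of bounded fan-in and fan-out becomes an exact quantum circuit when each gate is replaced by a reversible gate with constant ancillas. This only adds pendant vertices to its graph. Such circuits of constant treewidth therefore need size $\Omega(n\log n)$ for $\mathrm{EX}_n$, asymptotically more than bounded-error quantum formulas.

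## 8 Circuits with Unbounded Error

An *arithmetic formula* has binary $+$ and $\times$ gates, with variables and real constants at its leaves. The quantum formulas in this section use only coins and classical gates, so their power comes from the acceptance condition and not from interference.

**Lemma 8.1.** *Let $F$ be an arithmetic formula with $L$ leaves. For some $\mu>0$, there is a quantum formula of size $O(L)$ with acceptance probability $(1+\mu F(x))/2$, in which each variable occurs as often as in $F$. If all constants of $F$ lie in $\{0,\pm1\}$, size $O(L^2)$ suffices using only fair coins and permutation gates.*

*Proof.* For each node $v$ we construct a bit $Y_v$ with $\mathbb E(-1)^{Y_v}=\mu_vF_v(x)$, where $\mu_v>0$ does not depend on $x$.

- For a variable $x_i$, take the AND of $\neg x_i$ and a fair coin. Here $\mu_v=1$.
- For a constant $c$, take a suitably biased coin, with $\mu_v=1/\max(1,|c|)$.
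- For a product, take the XOR of the children. Here $\mu_v=\mu_1\mu_2$.
- For a sum, select the first child with probability $\mu_2/(\mu_1+\mu_2)$ and the second otherwise. Here $\mu_v=\mu_1\mu_2/(\mu_1+\mu_2)$.

Output the negation of the root bit.

For the last claim, maintain $\mu_v=2^{-e_v}$. Selecting with a fair coin between a bit and another fair coin halves its factor $\mu$. Before each sum, repeat this until $\mu_1=\mu_2$. Then $e_v$ is at most the number of sum gates in the subformula at $v$, so each sum needs $O(L)$ additional gates. ∎

The next proof uses a separator recursion of the kind that Jansen and Sarma [14] used to balance classical circuits.

**Theorem 8.2.** *If a circuit of size $S$ and treewidth $t$ over $r$-qubit gates computes $f$ with unbounded error, then so does a quantum formula of size $S^{O(rt)}$ over three-qubit gates.*

*Proof.* Take a carving decomposition $\mathcal T$ of width $w=O(rt)$. Call a subtree a *piece* if at most three tree edges leave it.

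A piece containing $m\ge2$ circuit vertices splits, by Observation 3.2, into two subtrees with at most $2m/3$ vertices each. At most one of these has four outgoing tree edges, and one step from the proof of Lemma 3.3 splits it into two pieces.

The tensor of the original piece is thus a contraction of at most three smaller tensors. Each entry is a sum of at most $4^{9w}$ products of at most three entries. Its real and imaginary parts are computed from theirs in arithmetic depth $O(w)$.

A piece with no circuit vertex has tensor $1$. The entries for a single vertex are constants, $x_i$, or $1-x_i$. Hence $\Pr(C(x))-1/2$ has an arithmetic formula of depth $O(w\log S)$, and so of size $S^{O(w)}$. Apply Lemma 8.1. ∎

Nonuniform $\mathsf{PNC}^1$ [6] consists of the families $[F_n(x)>0]$, where $F_n$ is an arithmetic formula of polynomial size with constants in $\{0,\pm1\}$. Call a circuit family *rational* if the real and imaginary parts of all its matrix entries are rationals of polynomial bit length.

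**Corollary 8.3.** *Fix $t\ge1$ and $r\ge3$. Rational circuit families of polynomial size and treewidth at most $t$ compute, with unbounded error, exactly nonuniform $\mathsf{PNC}^1$. Hence they all have polynomial-size Boolean formulas if and only if $\mathsf{PNC}^1=\mathsf{NC}^1$ nonuniformly.*

*Proof.* Let $Q$ be a common denominator of polynomial bit length for all vertex tensors. Multiply each of these tensors by $Q$. The preceding proof then gives a polynomial-size formula for $Q^S(2\Pr(C(x))-1)$. Its constants are integers of polynomial bit length, which Horner's rule builds from $\pm1$.

Conversely, apply Lemma 8.1 to $2F_n-1$. The rational gate $\frac12\begin{pmatrix}1+i&1-i\\1-i&1+i\end{pmatrix}$ produces fair coins. ∎

Klauck [16] proved a polynomial gap between deterministic formulas and probabilistic formulas that may read a random bit many times. In the next theorem the error is unbounded, but each variable and each coin is used only once.

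**Theorem 8.4.** *There is an explicit function of $n$ variables that is computed with unbounded error by a read-once quantum formula of size $O(n)$, but for which every Boolean circuit of constant treewidth and bounded degree needs $\Omega(n^{3/2})$ input vertices. In particular, this bound holds for Boolean formulas over every finite basis.*

*Proof.* Let $m=2h$. The input consists of $m$-bit integers $X_1,\dots,X_m,Y_1,\dots,Y_m$ and a $2m$-bit integer $Z$, so $n=\Theta(m^2)$. Define
$$f=\Big[\sum_jX_jY_j>Z\Big].$$
The expression $\sum_jX_jY_j-Z-1/2$ is an arithmetic formula with $O(n)$ leaves that reads each bit once. Lemma 8.1 gives the upper bound.

For $0\le i<m$, let block $i$ consist of the bits $y_1,\dots,y_m$ of weight $2^i$ in $X_1,\dots,X_m$. Set all other bits of the $X_j$ to zero, and put $Z=2^i(2^h-1)$. Let $Y_j=2^{j-1}$ for $j\le h$, and choose $Y_j\in[0,2^h)$ freely for $j>h$. The subfunction on the block is $[\sum_jy_jY_j\ge2^h]$.

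Set one bit $y_j$ with $j>h$ to $1$, and the other bits with index above $h$ to $0$. Exactly $Y_j$ settings of $y_1,\dots,y_h$ are then accepted. The subfunction thus determines all the free $Y_j$, and each block has at least $2^{h^2}$ subfunctions.

We finish with Nečiporuk's count [21, 10]. Suppose the variables of a block label $\ell$ input vertices. Delete the tree edges at these leaves of a carving decomposition, and apply Lemma 3.3. After the remaining variables are fixed, each of the $O(\ell)$ other parts computes one of constantly many maps from its incoming wires to its outgoing wires and, possibly, the circuit output.

These maps determine the subfunction, because an acyclic circuit has a unique consistent assignment to its wires. There are therefore $2^{O(\ell)}$ subfunctions, so $\ell=\Omega(h^2)$. Summing over the $m$ blocks gives $\Omega(m^3)$. ∎

## 9 Final Comments and Open Problems

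We have shown that the bounded-error quantum formula size of majority exceeds linear by at most a logarithmic factor, and that constant treewidth can save at most a further factor $O(\log\log n)$.

Near-linear size with bounded error does not depend on having a continuum of gates. A controlled rotation can be made from one-qubit gates and two CNOT gates, each controlled by a fresh copy of the variable. By the Solovay–Kitaev theorem, a fixed finite gate set then costs only a polylogarithmic factor.

Several questions remain. Is the bounded-error size of majority $\Theta(n\log n)$? By Theorem 5.2, a proof would have to distinguish majority from $\mathrm{EX}_n$, which counting distinct rows does not do. Can majority be computed exactly in size $O(n\log n)$? Does every symmetric function have quantum formulas of size $n^{1+o(1)}$? Finally, can Boolean circuits of some fixed treewidth compute majority in size $n(\log n)^{O(1)}$?

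## A Proof of Proposition 4.3

Let $E(z)=\mathrm{diag}(z,1)$. We claim that every polynomial $v(z)=\sum_{j=0}^dv_jz^j$ with coefficients in $\mathbb C^2$ and norm one on the unit circle can be written as
$$v(z)=U_dE(z)U_{d-1}\cdots E(z)U_0|0\rangle,\qquad U_j\in SU(2).$$

For $d=0$, every unit vector is the first column of a matrix in $SU(2)$. For $d\ge1$, the coefficient of $z^d$ in $\|v(z)\|^2$ shows that $v_0$ and $v_d$ are orthogonal. Choose $U_d\in SU(2)$ with $U_d^{-1}v_d\in\mathbb C|0\rangle$ and $U_d^{-1}v_0\in\mathbb C|1\rangle$. Then $E(z)^{-1}U_d^{-1}v(z)$ is a polynomial of degree at most $d-1$ with norm one on the circle. The claim follows by induction.

Now let $P(z)=(1+z+\dots+z^{p-1})/p$. The Fejér–Riesz theorem states that a nonnegative trigonometric polynomial of degree $d$ equals $|Q(z)|^2$ on the unit circle for some polynomial $Q$ of degree at most $d$. Apply it to $1-|P|^2$, and apply the claim to $v=(P,Q)$ with $d=p-1$.

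Since $D(\varphi)=e^{-i\varphi}E(e^{2i\varphi})$, the upper left entry of $W(\pi s/p)$ has modulus $|P(e^{2\pi is/p})|$. This is $1$ if $p$ divides $s$, and $0$ otherwise. A $2\times2$ unitary matrix is diagonal in the first case and antidiagonal in the second. ∎
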